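\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\newcommand{\TP}{\mathrm{TP}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\diam}{\mathrm{diam}}

\title{Logarithmic Diameter Bounds for Transportation Polytopes\\ with Bounded Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transportation polytope with $N$ rows and columns in total has diameter at most $N-1$, and this bound is tight in general. We prove that if the margins are integers of size at most $K$, then the diameter is $O(K^2\log^2(2K)\log N)$. The logarithm of $N$ is necessary. Up to scaling, the partition polytopes and the polytopes with margins at most $2$ are the only families, defined by finite sets of allowed margins, whose diameters are bounded. In every other such family the largest diameter is $\Theta(\log N)$.

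We also treat the $m\times n$ polytope with equal row sums and equal column sums. If $m<n$ and $m$ does not divide $n$, then its diameter is $b\log n$ up to a factor polylogarithmic in $b$, where $b=n/\gcd(m,n)$.
\end{abstract}

\section{Introduction}

The \emph{diameter} of a polytope is the diameter of the graph formed by its vertices and edges. It is a lower bound on the worst-case number of steps of the Simplex method under any pivot rule, and transportation polytopes are a classical test case for it. For $m\times n$ transportation polytopes, Brightwell, van den Heuvel, and Stougie~\cite{BHS} gave the first bound linear in $m+n$. Borgwardt, De Loera, and Finhold~\cite{BDF} then proved the Hirsch bound $m+n-1$, which is attained for suitable margins whenever $m\ge3$ and $n\ge4$~\cite{YKK}.

Some familiar transportation polytopes have far smaller diameter. The Birkhoff polytope has diameter at most $2$~\cite{BR}. A \emph{partition polytope} is a transportation polytope with integer margins whose column sums are all $1$. Its vertices are the assignments of items to clusters of prescribed sizes. If the clusters have size at most $K$, then Borgwardt~\cite{Bor} bounded the diameter by $2K$, and Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo~\cite{BDFNY} improved this to $\lceil 3K/2\rceil$. These bounds do not depend on the dimension.

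In this paper we determine how far this phenomenon extends. We show that it persists for \emph{all} transportation polytopes with bounded integer margins, at the cost of one logarithmic factor. We also show that this factor appears as soon as one leaves the partition polytopes, with a single exception.

\vspace*{0.4cm}\noindent
\textbf{Notation.} Let $V$ be a finite set of \emph{nodes}, each of which is a \emph{row} or a \emph{column} and has a positive integer \emph{margin}. The \emph{type} of a node records its margin and whether it is a row or a column. The \emph{excess} $\ex(S)$ of a set $S$ of nodes is the sum of its row margins minus the sum of its column margins, and $S$ is \emph{balanced} if $\ex(S)=0$. For balanced $V$, the \emph{transportation polytope} $\TP(V)$ consists of the nonnegative matrices $x=(x_{rc})$ whose row and column sums are the margins.

An \emph{arc} is a pair $(r,c)$ of a row and a column. The \emph{support} $\supp(x)$ is the undirected bipartite graph on $V$ formed by the arcs with $x_{rc}>0$. The words \emph{vertex} and \emph{edge} always refer to polytopes. A \emph{component} of $x$ is a component of $\supp(x)$, and a \emph{block} of $x$ is a union of components. Every block is balanced.

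We write $N=|V|$, let $K$ be the largest margin, and put $\ell=\lfloor\log_2K\rfloor+1$. Logarithms are to base $2$ unless a base is given. Implicit constants are absolute, except in statements about a fixed family of polytopes.

\subsection{Transportation polytopes with bounded margins}

Our main result is the following.

\begin{theorem}\label{thm:upper}
Every transportation polytope with $N$ nodes and integer margins at most $K$ has diameter $O(K^2\log^2(2K)\log N)$.
\end{theorem}

For fixed $K$ this is exponentially smaller than the Hirsch bound, and it is $o(N)$ whenever $K\le N^{1/2-\varepsilon}$. The general bounds for lattice polytopes~\cite{Nad,KO} grow linearly with the dimension. We know of no earlier bound sublinear in $N$ that covers all margins at most $K$, even for $K=3$.

The dependence on $N$ is best possible. In fact, the lower bound holds for every polytope in which each type is repeated many times, apart from the two cases just mentioned.

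\begin{theorem}\label{thm:lower}
Suppose that the margins of $\TP(V)$ have greatest common divisor $1$ and maximum $K\ge3$, and that some row and some column have margin at least $2$. If each type that occurs in $V$ occurs at least $M$ times, then
\[
\diam\,\TP(V)\ \ge\ \left\lfloor\frac{K-1}{2}\right\rfloor\bigl(\lfloor\log_KM\rfloor-4\bigr).
\]
\end{theorem}

Dividing all margins by a common factor only rescales the polytope, so we obtain a complete dichotomy.

\begin{cor}\label{cor:dichotomy}
Let $R$ and $C$ be finite nonempty sets of positive integers with $\gcd(R\cup C)=1$. Let $D(N)$ be the largest diameter of a transportation polytope with at most $N$ nodes, row margins in $R$, and column margins in $C$. If $R=\{1\}$, or $C=\{1\}$, or $R\cup C\subseteq\{1,2\}$, then $D(N)$ is bounded. Otherwise $D(N)=\Theta(\log N)$.
\end{cor}

In terms of clustering, giving the items weight $2$ and the clusters capacity $3$ already destroys the dimension-free bounds of~\cite{Bor,BDFNY}. No bounded choice of integer weights and capacities costs more than a logarithm.

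Both theorems come from viewing the components of a vertex as a resource. One edge of the polytope can do work in all components at once, and we show that the components can be halved in a number of steps depending only on $K$. Conversely, one edge changes only a single path in each component, so a tree that branches often cannot be taken apart quickly.

Our two bounds differ by a factor of roughly $K$. We do not close this gap in general, and we expect the lower bound to be nearer the truth.

\begin{conjecture}\label{conj}
Every transportation polytope with $N$ nodes and integer margins at most $K$ has diameter $O(K\log N)$.
\end{conjecture}

\subsection{Central transportation polytopes}

The \emph{central} polytope $\TP_{m,n}$ consists of the nonnegative $m\times n$ matrices with row sums $n$ and column sums $m$. If $m$ divides $n$, then it is a scaled partition polytope. At the other extreme, Balinski~\cite{Bal} studied the case $n\equiv\pm1\pmod m$, and Bruhn-Fujimoto, Chapuy, Kim, and Pilaud~\cite{BCKP} showed that $\TP_{m,m+1}$ attains its Hirsch bound. For all central polytopes we prove Conjecture~\ref{conj} up to logarithms of $K$.

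\begin{theorem}\label{thm:central}
There are constants $c_1,c_2>0$ with the following property. If $m<n$, $m$ does not divide $n$, and $b=n/\gcd(m,n)$, then
\[
c_1\,\frac{b\log n}{\log b}\ \le\ \diam\,\TP_{m,n}\ \le\ c_2\,b\log^2 b\,\log n .
\]
\end{theorem}

For example, $\TP_{k,k}$ and $\TP_{k,2k}$ have diameter at most $3$, whereas $\TP_{2k,3k}$ has diameter $\Theta(\log k)$.

\vspace*{0.4cm}\noindent
\textbf{Outline.} Section~\ref{sec:prelim} collects our tools. Theorems~\ref{thm:upper} and~\ref{thm:lower} and Corollary~\ref{cor:dichotomy} are proved in Section~\ref{sec:bounded}, and Theorem~\ref{thm:central} in Section~\ref{sec:central}. Section~\ref{sec:conclusion} discusses what remains of Conjecture~\ref{conj}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Edge walks in transportation polytopes}

We use the following classical facts~\cite{KW,YKK}. A point of $\TP(V)$ is a vertex if and only if its support is a forest, and all vertices are integral. Two distinct vertices $x,y$ are adjacent if and only if $\supp(x)\cup\supp(y)$ contains exactly one cycle. In that case $y-x=\theta g$, where $g$ is alternately $+1$ and $-1$ on this cycle and $0$ elsewhere, and $\theta\in\{1,\dots,K\}$.

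We call the move from $x$ to $y$ a \emph{step} of \emph{size} $\theta$. The \emph{length} of a walk is its number of steps, and its \emph{weight} is the sum of their sizes. If $B$ is a block of a vertex $x$, then any walk in $\TP(B)$ from the restriction $x|_B$ is also a walk in $\TP(V)$, with the other entries held fixed.

We need two ways to reach a face. The first is the argument of Naddef~\cite{Nad} and of Kleinschmidt and Onn~\cite{KO}, applied to the weight of a walk.

\begin{lemma}\label{lem:weight}
Let $x$ be a vertex of $\TP(V)$, and let $Z$ be a set of arcs on which some point of $\TP(V)$ vanishes. Then there is a walk of weight at most $\sum_{e\in Z}x_e$ from $x$ to a vertex that vanishes on $Z$.
\end{lemma}

\begin{proof}
The linear function $f(z)=\sum_{e\in Z}z_e$ has minimum $0$ on $\TP(V)$. From any vertex with $f>0$ some step decreases $f$. A step of size $\theta$ changes $f$ by an integer multiple of $\theta$, so this step decreases $f$ by at least its size.
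\end{proof}

We apply the lemma in two cases. If $Z$ is the set of arcs leaving a balanced set $S$, then the walk makes $S$ a block. If $Z$ is the set of arcs outside the support of a vertex $y$, then the walk ends at $y$.

The second way relies on the main theorem of~\cite{BDF} and is needed only in Section~\ref{sec:central}.

\begin{theorem}[\cite{BDF}]\label{thm:hirsch}
The polytope $\TP(V)$ has diameter at most $|V|-1$. The polytope of feasible flows in a capacitated network with $p$ nodes and $q$ arcs has diameter at most $p+q-1$.
\end{theorem}

\begin{cor}\label{cor:length}
Let $x$ be a vertex and $y$ a point of $\TP(V)$, and suppose that at most $d$ arcs of $\supp(y)$ lie outside $\supp(x)$. Then there is a walk of length $O(d)$ from $x$ to a vertex whose support is contained in $\supp(y)$.
\end{cor}

\begin{proof}
Let $H=\supp(x)\cup\supp(y)$, and let $F$ be the face of points supported in $H$. This face contains $x$ and a vertex supported in $\supp(y)$, so it suffices to bound its diameter.

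The entries on the bridges of $H$ are constant on $F$. Delete the bridges and adjust the margins accordingly. The cycle space of $H$ has dimension at most $d$, so the remaining arcs form at most $3d$ paths and cycles whose inner nodes have degree $2$. On each of these, one entry determines all the others, and nonnegativity confines this entry to an interval. Replace each by a path or cycle of three arcs with the corresponding capacities. This identifies $F$ affinely with the flow polytope of a network with $O(d)$ nodes and arcs, and Theorem~\ref{thm:hirsch} applies.
\end{proof}

\subsection{Parallel steps}

The next lemma is a weighted form of the device of joining many cycles into one, which underlies the bounds in~\cite{BR,Bor,BDFNY}.

\begin{lemma}\label{lem:two}
Let $B_1,\dots,B_q$ be disjoint blocks of a vertex $x$. Suppose that for each $i$ there is a step in $\TP(B_i)$ from $x|_{B_i}$ to $y_i$, and that all these steps have the same size $\theta$. Let $y$ agree with $y_i$ on each $B_i$ and with $x$ elsewhere. Then $x$ and $y$ are at distance at most $2$.
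\end{lemma}

\begin{proof}
We may assume $q\ge2$. Let $C_i$ be the unique cycle of $H_i=\supp(x|_{B_i})\cup\supp(y_i)$. Since $\supp(x)$ is a forest, $x$ vanishes on some arc $e_i=(r_i,c_i)$ of $C_i$, and then $y_{e_i}=\theta$. Obtain $z$ from $y$ by moving the entry $\theta$ from each $e_i$ to the arc $(r_i,c_{i+1})$, with indices modulo $q$. Call these $q$ new arcs \emph{links}. The margins are unchanged, so $z\in\TP(V)$.

On $B_1\cup\dots\cup B_q$, the graph $\supp(x)\cup\supp(z)$ consists of the forests $H_i-e_i$ and the links. It therefore has exactly one cycle, formed by the links and the paths $C_i-e_i$. Each such path has an arc on which $y$, and hence $z$, vanishes. Thus $z$ is a vertex, and it is adjacent to $x$.

The graph $\supp(z)\cup\supp(y)$ consists of the forest $\supp(y)$ and the links, which join the $q$ trees containing $e_1,\dots,e_q$ in a ring. It also has exactly one cycle, so $z$ is adjacent to $y$.
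\end{proof}

Steps of different sizes cannot be combined in this way, but they can be scheduled.

\begin{cor}\label{cor:parallel}
Let $B_1,\dots,B_q$ be disjoint blocks of a vertex $x$, and suppose that for each $i$ there is a walk of weight at most $L$ in $\TP(B_i)$ from $x|_{B_i}$ to $y_i$. Then $x$ is at distance at most $2\ell L$ from the vertex that agrees with $y_i$ on each $B_i$ and with $x$ elsewhere.
\end{cor}

\begin{proof}
We proceed in rounds numbered $0,1,2,\dots$. For $t\ge0$ and $0\le j<\ell$, give round $t\ell+j$ the label $2^j+(t\bmod 2^j)$. In each round, every block whose next step has size equal to the label takes that step. By Lemma~\ref{lem:two}, a round costs at most two steps in $\TP(V)$.

A size $\theta\le K$ with $2^j\le\theta<2^{j+1}$ occurs as a label in every $\ell2^j\le\ell\theta$ consecutive rounds. Hence all the walks are complete after $\ell L$ rounds.
\end{proof}

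\subsection{Excesses and separators}

The following lemma uses an ordering argument of Lambert~\cite{Lam}.

\begin{lemma}\label{lem:zerosum}
Let $A$ be a finite set of nodes with margins at most $K$ and $|\ex(A)|\le K$. Then there is $W\subseteq A$ with $\ex(W)=\ex(A)$ and $|W|\le2K$.
\end{lemma}

\begin{proof}
Take $W\subseteq A$ minimal with $\ex(W)=\ex(A)$. List its nodes, taking a row next if the excess so far is at most $0$ and a column otherwise, for as long as a node of the required kind remains. During this time the partial excesses stay in $[-K,K]$. Afterwards they move monotonically to $\ex(A)$, so they still stay in $[-K,K]$. If $|W|>2K$, then two of the $|W|+1$ partial excesses coincide. Deleting the nodes listed between them contradicts minimality.
\end{proof}

Every forest $F$ on $t$ nodes has a \emph{centroid}, that is, a node $v$ such that each component of $F-v$ has at most $t/2$ nodes.

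\begin{lemma}\label{lem:separator}
Let $F$ be the support of a vertex on a block with $t\ge2$ nodes. Then there are a node $v$ and a union $A$ of components of $F-v$ such that $t/3\le|A|\le2t/3$ and $|\ex(A)|\le K$.
\end{lemma}

\begin{proof}
Let $v$ be a centroid. If a component of $F-v$ has at least $t/3$ nodes, let $A$ be this component. Otherwise add components to $A$ until $|A|\ge t/3$. Every arc of $F$ leaving $A$ ends at $v$, so $|\ex(A)|$ is at most the margin of $v$.
\end{proof}

\section{Diameter bounds for bounded margins}\label{sec:bounded}

\subsection{Upper bound}

Call a set of nodes \emph{small} if it has at most $24K$ elements. The proof of Theorem~\ref{thm:upper} has three stages. We first make all components small. We then bisect the node set repeatedly, in such a way that the types in the resulting blocks do not depend on the starting vertex. Finally we permute nodes of equal type.

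\begin{lemma}\label{lem:shatter}
Let $s\ge24K$, and let $x$ be a vertex whose components have at most $s$ nodes. Then within $6K^2\ell\lceil\log_{4/3}(s/(24K))\rceil$ steps we can reach a vertex whose components are small and are each contained in a component of $x$.
\end{lemma}

\begin{proof}
Let $B$ be a component with $t>24K$ nodes. Take $v$ and $A$ from Lemma~\ref{lem:separator}, and then $W\subseteq A$ from Lemma~\ref{lem:zerosum}. The set $S=A\setminus W$ is balanced, and both $S$ and $B\setminus S$ have at most $2t/3+2K\le3t/4$ nodes.

Every support arc leaving $S$ meets $W\cup\{v\}$, so the entries on these arcs sum to at most $(2K+1)K\le3K^2$. By Lemma~\ref{lem:weight}, a walk of weight at most $3K^2$ in $\TP(B)$ makes $S$ a block. By Corollary~\ref{cor:parallel}, we can do this for all components that are not small in $6K^2\ell$ steps. Repeating the operation proves the lemma.
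\end{proof}

For $S\subseteq V$, let $\mu(S)$ be the vector that counts the nodes of each type in $S$. It has at most $2K$ coordinates.

\begin{lemma}\label{lem:half}
Every balanced set $B$ has a balanced subset $S$ with $\|\mu(S)-\mu(B)/2\|_1\le3K$.
\end{lemma}

\begin{proof}
Pair up nodes of equal type, leaving at most one node of each type unpaired. Put one node of each pair in $A$ and the other in $A'$. Distribute the unpaired nodes between $A$ and $A'$ one at a time, always keeping $|\ex(A)-\ex(A')|\le K$. At the end $\ex(A)+\ex(A')=0$, so $|\ex(A)|\le K$. Also $\|\mu(A)-\mu(B)/2\|_1\le K$. Now take $S=A\setminus W$, with $W$ given by Lemma~\ref{lem:zerosum}.
\end{proof}

For each vector $\mu(B)$ of a balanced set $B$, fix once and for all a vector $\mu(S)$ as in Lemma~\ref{lem:half}. We denote it by $\nu(B)$, and we stress that it depends only on $\mu(B)$. The next lemma realizes $\nu(B)$ while cutting few arcs. Its proof is an iterated rounding in the style of Beck and Fiala~\cite{BF}.

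\begin{lemma}\label{lem:round}
Let $B$ be a block of a vertex $x$ with small components. Then there are sets $S,X\subseteq B$ such that $\mu(S)=\nu(B)$, $|X|\le17K\ell$, and every arc of $\supp(x)$ leaving $S$ meets $X$.
\end{lemma}

\begin{proof}
Let $F$ be the support of $x$ on $B$. Given $X\subseteq B$, the \emph{pieces} are the single nodes of $X$ and the components of $F-X$. We maintain $X$ and a function $\varphi:B\to[0,1]$ that is constant on each piece and satisfies
\begin{equation}\label{eq:half}
\sum_{v\in B}\varphi(v)\,\mu(\{v\})=\mu(B)/2 .
\end{equation}
Initially $X=\emptyset$ and $\varphi\equiv1/2$. A piece is \emph{fractional} if $0<\varphi<1$ on it.

To \emph{round} is to keep $\varphi$ fixed on the other pieces and to replace its values on the fractional pieces by an extreme point of the set of values in $[0,1]$ satisfying \eqref{eq:half}. Since \eqref{eq:half} consists of at most $2K$ equations, at most $2K$ pieces are fractional after rounding.

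We round, and then add to $X$ a centroid of each fractional component of $F-X$. The new pieces refine the old ones, and the largest size of a fractional component of $F-X$ is at least halved. We do this $\ell+5$ times and then round once more. Since $24K<2^{\ell+5}$, the fractional pieces are now at most $2K$ single nodes of $X$. Moreover, $|X|\le2K(\ell+5)$.

Let $S_0=\varphi^{-1}(1)$. Every arc of $F$ leaving $S_0$ meets $X$, and $\|\mu(S_0)-\mu(B)/2\|_1\le2K$. Hence adding or removing at most $5K$ nodes turns $S_0$ into a set $S$ with $\mu(S)=\nu(B)$. Add these nodes to $X$. Then $|X|\le K(2\ell+15)\le17K\ell$.
\end{proof}

\begin{lemma}\label{lem:bisect}
Let $x$ be a vertex with small components, and let $\mathcal B$ be a partition of $V$ into blocks of $x$. Within $O(K^2\ell^2)$ steps we can reach a vertex with small components for which every $B\in\mathcal B$ is still a block, and every $B\in\mathcal B$ that is not small contains a block $S$ with $\mu(S)=\nu(B)$.
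\end{lemma}

\begin{proof}
For each $B\in\mathcal B$ that is not small, take $S$ and $X$ from Lemma~\ref{lem:round}. Let $B'$ be the union of the components of $x$ that meet $X$, so that $|B'|\le24K|X|\le408K^2\ell$. Every other component in $B$ lies inside $S$ or is disjoint from it. Since $S$ is balanced, so is $S\cap B'$.

By Lemma~\ref{lem:weight}, a walk in $\TP(B')$ of weight at most $K|X|\le17K^2\ell$ makes $S\cap B'$ a block, and hence makes $S$ a block. By Corollary~\ref{cor:parallel}, all these walks together take at most $34K^2\ell^2$ steps.

Every component now has at most $408K^2\ell$ nodes. Lemma~\ref{lem:shatter} makes the components small again in $O(K^2\ell\log(17K\ell))=O(K^2\ell^2)$ steps, and it preserves all blocks.
\end{proof}

A type-preserving permutation $\pi$ of $V$ acts on $\TP(V)$ by $(\pi x)_{\pi(r)\pi(c)}=x_{rc}$.

\begin{lemma}\label{lem:relabel}
If $x$ is a vertex with small components and $\pi$ is a type-preserving permutation, then $x$ and $\pi x$ are at distance $O(K^2\ell)$.
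\end{lemma}

\begin{proof}
Each cycle of $\pi$ is a product of two involutions of its own elements. So $\pi$ is a product of two type-preserving involutions, and we may assume that $\pi$ is a product of disjoint transpositions.

Say that two of these transpositions \emph{conflict} if some component of $x$ meets both. Each conflicts with fewer than $48K$ others, so they can be divided greedily into at most $48K$ classes without conflicts. We apply the classes one at a time. The earlier classes fix the nodes moved by the current class. Hence, in the current vertex, it is still true that no component meets two transpositions of the current class.

For each transposition $(u\,u')$ of this class, consider the block formed by the components containing $u$ and $u'$. These blocks are disjoint. The transposition changes only entries at $u$ and $u'$, and these sum to at most $2K$. By Lemma~\ref{lem:weight}, it can be carried out within its block by a walk of weight at most $2K$. By Corollary~\ref{cor:parallel}, the whole class takes at most $4K\ell$ steps.
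\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $x$ and $y$ be vertices. By Lemma~\ref{lem:shatter}, at a cost of $O(K^2\ell\log N)$ steps we may assume that both have small components.

Starting from $x$ and the partition $\{V\}$, apply Lemma~\ref{lem:bisect} repeatedly. Each time, replace every part $B$ that is not small by $S$ and $B\setminus S$. Both sets have at most $|B|/2+3K\le5|B|/8$ nodes. After $O(\log N)$ applications we reach a vertex $x'$ and a partition of $V$ into small blocks $B_1,\dots,B_q$ of $x'$.

Do the same for $y$, reaching a vertex $y'$. Since $\nu(B)$ depends only on $\mu(B)$, the resulting blocks of $y'$ can be numbered $B'_1,\dots,B'_q$ so that $\mu(B'_i)=\mu(B_i)$ for all $i$. Choose a type-preserving permutation $\pi$ with $\pi(B_i)=B'_i$ for all $i$, and let $z=\pi^{-1}y'$.

Each $B_i$ is a block of both $x'$ and $z$, and the entries of $x'$ in $B_i$ sum to at most $24K^2$. By Lemma~\ref{lem:weight} and Corollary~\ref{cor:parallel}, the distance from $x'$ to $z$ is $O(K^2\ell)$. By Lemma~\ref{lem:relabel}, so is the distance from $z$ to $y'$. In total we have used $O(K^2\ell^2\log N)$ steps.
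\end{proof}

\subsection{Lower bound}

The lower bound resembles the three-branch argument of Parsons~\cite{Par} for searching trees. It rests on one observation.

\begin{lemma}\label{lem:onepath}
Let $T$ be a subtree of the support of a vertex $x$. The arcs of $T$ whose entries are changed by a step from $x$ form a path, possibly empty.
\end{lemma}

\begin{proof}
Let the step lead to $y$, and let $C$ be the unique cycle of $\supp(x)\cup\supp(y)$. The changed arcs of $T$ are those in $C$. If they did not form a connected graph, then $T$ would contain a path with both ends on $C$ and no arc in $C$. This would give a second cycle. So they form a connected proper subgraph of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $q=\lfloor(K-1)/2\rfloor$ and $h=\lfloor\log_KM\rfloor-4$. We may assume $h\ge1$. By transposing, we may also assume that $K$ is a row margin. Fix a column margin $K'\ge2$.

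We define trees $T_0,T_1,\dots$ recursively. The tree $T_0$ is a path consisting of a column and two rows. To form $T_i$, take $K$ copies of $T_{i-1}$ and a new row, called the \emph{root}. Join the root to a leaf of each copy through a new column. A copy together with its two connecting arcs is a \emph{branch}. In $T_h$ all leaves are rows, all rows have degree at most $K$, and all columns have degree $2$. The recurrence $|T_i|=K(|T_{i-1}|+1)+1$ for the number of nodes gives $|T_h|\le5K^h$.

\begin{claim*}
Some vertex $x$ of $\TP(V)$ has a copy of $T_h$ in its support, with all columns of this copy having margin $K'$.
\end{claim*}

\begin{proof}
Place $T_h$ on rows of margin $K$ and columns of margin $K'$, and give its arcs the entry $1$. Each node $v$ of $T_h$ then has an unused margin $\rho_v\in\{0,\dots,K\}$.

The excesses of finite multisets of the types occurring in $V$ form a submonoid of $\mathbb Z$ with both positive and negative elements. This submonoid is a group, and it is all of $\mathbb Z$ because the margins have greatest common divisor $1$. By Lemma~\ref{lem:zerosum}, for each $v$ with $\rho_v>0$ there is a multiset $W_v$ of at most $2K$ types that becomes balanced when $v$ is added with margin $\rho_v$.

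The tree and all the $W_v$ together require at most $(2K+1)\cdot5K^h\le K^{h+4}\le M$ nodes. So they can be realized on disjoint sets of nodes of $V$. Choose a vertex of the transportation polytope on each $W_v\cup\{v\}$, and another on the balanced set of unused nodes. Each of these forests meets the rest of the construction in at most one node, so their union with $T_h$ is a forest.
\end{proof}

Obtain $y$ from $x$ by permuting the columns of $T_h$ cyclically. No two columns of a forest have two common neighbors. Hence $x$ and $y$ differ on an arc of each of the $K^h$ copies of $T_0$ used to build $T_h$.

Consider a walk from $x$. At any time, the branches of $T_h$ in which no entry has yet been changed form a subtree of the current support. By Lemma~\ref{lem:onepath}, the next step changes entries in at most two of them. Since $2q<K$, some copy of $T_{h-1}$ is untouched after $q$ steps. Repeating the argument inside this copy, we find that some copy of $T_0$ is untouched after $hq$ steps. So the distance from $x$ to $y$ exceeds $hq$.
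\end{proof}

\subsection{Families of bounded diameter}

\begin{prop}\label{prop:two}
The transportation polytopes with margins in $\{1,2\}$ have bounded diameter.
\end{prop}

\begin{proof}
In a vertex of such a polytope, a component with at least three nodes is a path $v_0v_1\cdots v_t$ with all entries equal to $1$. If $t\ge3$, let $t'$ be the odd member of $\{t-1,t\}$. A step of size $1$ around the cycle $v_0v_1\cdots v_{t'}v_0$ breaks the path into components with at most three nodes. By Lemma~\ref{lem:two}, two steps do this for all paths.

Each component now has one of four shapes: an arc with entry $1$, an arc with entry $2$, a row with two columns, or a column with two rows. Pair up components of the last two shapes for as long as possible. By Lemma~\ref{lem:weight} and Corollary~\ref{cor:parallel}, in $O(1)$ steps we can turn every pair into one arc with entry $2$ and two arcs with entry $1$.

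At most one of the last two shapes remains, and so the number of components of each shape is determined by the margins. Any two vertices of this form therefore differ by a type-preserving permutation, and Lemma~\ref{lem:relabel} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $R=\{1\}$ or $C=\{1\}$, then the polytopes are partition polytopes up to transposition, and their diameters are at most $\lceil\frac32\max(R\cup C)\rceil$ by~\cite{BDFNY}. Proposition~\ref{prop:two} covers the case $R\cup C\subseteq\{1,2\}$.

In the remaining case, $D(N)=O(\log N)$ by Theorem~\ref{thm:upper}. For the lower bound, take $bM$ rows of margin $a$ and $aM$ columns of margin $b$ for every $(a,b)\in R\times C$. This gives a balanced set of $O(M)$ nodes to which Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Diameter bounds for central polytopes}\label{sec:central}

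Throughout this section $k=\gcd(m,n)$, $m=ak$, and $n=bk$, where $2\le a<b$ and $\gcd(a,b)=1$. After scaling, the rows of $\TP_{m,n}$ have margin $b$ and the columns have margin $a$. Thus $K=b$, and all entries and all step sizes are at most $a$. A \emph{unit} is a set of $a$ rows and $b$ columns. The balanced sets are exactly the disjoint unions of units.

Number the rows of a unit $1,\dots,a$ and its columns $1,\dots,b$. Let the entry in position $(i,j)$ be the length of $[(i-1)b,ib]\cap[(j-1)a,ja]$. This is the vertex given by the northwest corner rule. Its support is a spanning tree of the unit, because a unit has no nonempty proper balanced subset. We call a component of this form \emph{standard}.

A standard component has an entry of every value in $\{1,\dots,a\}$. Indeed, its first entry is $a$, and for $1\le i<a$ the last positive entry of row $i$ is $ib\bmod a$.

\subsection{Binary steps}

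Spare standard components let us replace the weight in Corollary~\ref{cor:parallel} by the length.

\begin{lemma}\label{lem:binary}
Let $B_1,\dots,B_q$ be disjoint blocks of a vertex $x$ that has at least $q\ell$ standard components outside these blocks. Suppose that for each $i$ there is a walk of length at most $L$ in $\TP(B_i)$ from $x|_{B_i}$ to $y_i$. Then $x$ is at distance at most $4\ell L$ from the vertex that agrees with $y_i$ on each $B_i$ and with $x$ elsewhere.
\end{lemma}

\begin{proof}
Give each block its own standard components $Q_0,\dots,Q_{\ell-1}$. We show that, using these components and then restoring them, any step in the block can be replaced by steps whose sizes form a subsequence of
\[
2^0,2^1,\dots,2^{\ell-1},\ 2^0,2^1,\dots,2^{\ell-1}.
\]
By Lemma~\ref{lem:two}, one step in every block then costs at most $4\ell$ steps in total, which proves the lemma.

Consider a step from $p$ to $p'=p+\theta g$ along a cycle $C$ in the block, where $p$ and $p'$ include the components $Q_j$. Choose an arc $e=(r,c)$ of $C$ with $p_e=0$, so that $g_e=1$ and $p'_e=\theta$. Write $\theta=\sum_{j\in J}2^j$. For $j\in J$ we have $2^j\le a$, so $Q_j$ has an arc $(r_j,c_j)$ with entry $2^j$.

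Identify each arc with its indicator matrix, and let $h_j=(r,c_j)+(r_j,c)-(r_j,c_j)$. For $I\subseteq J$, put $\theta_I=\sum_{j\in I}2^j$ and
\[
z_I=p+\theta_I(g-e)+\sum_{j\in I}2^jh_j,\qquad
z'_I=p'-\theta_Ie+\sum_{j\in I}2^jh_j .
\]
These matrices are nonnegative and have the correct margins. Also $z_\emptyset=p$, $z_J=z'_J$, and $z'_\emptyset=p'$.

Within the block, $z_I$ is supported in the forest $(\supp(p)\cup\supp(p'))-e$, and $z'_I$ is supported in $\supp(p')$. In both matrices, each $Q_j$ with $j\in I$ is cut into two trees, one hanging from $r$ and the other from $c$. Hence all $z_I$ and $z'_I$ are vertices.

Let $j\in J\setminus I$. The union of the supports of $z_I$ and $z_{I\cup\{j\}}$ has exactly one cycle, formed by the paths $C-e$ and $r\,c_j\,r_j\,c$. The union of the supports of $z'_I$ and $z'_{I\cup\{j\}}$ has exactly one cycle, formed by $e$ and the path $r\,c_j\,r_j\,c$. In each case the two vertices are joined by a step of size $2^j$.

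We now walk from $z_\emptyset$ to $z_J$ by adding the elements of $J$ in increasing order, and from $z'_J$ to $z'_\emptyset$ by removing them in increasing order.
\end{proof}

\subsection{Upper and lower bounds}

The next lemma halves a block, and it also produces the standard components that the two halves will need.

\begin{lemma}\label{lem:split}
Let $B$ be a block of a vertex $x$ consisting of $s\ge100\ell$ units. There is a walk of length $O(b\ell)$ in $\TP(B)$ from $x|_B$ to a vertex for which $B$ is the disjoint union of $2\ell$ standard components and two blocks of at most $3s/4$ units each.
\end{lemma}

\begin{proof}
Let $F$ be the support of $x$ on $B$, and take $v$ and $A$ from Lemma~\ref{lem:separator}. Suppose that $A$ has $\alpha$ rows and $\beta$ columns, and let $u=\lfloor\alpha/a\rfloor$. Since $|b\alpha-a\beta|\le b$, we have
\[
ua\le\alpha\le(u+1)a\qquad\text{and}\qquad(u-1)b\le\beta\le(u+2)b .
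\]
The bounds on $|A|$ give $s/3-2\le u\le2s/3+1$. Hence $u'=u-1-2\ell$ satisfies $s/4\le u'\le2s/3$.

Let $W$ consist of the $\alpha-au'$ rows and the $\beta-bu'$ columns of $A$ that have the smallest degrees in $F$. Then $A\setminus W$ consists of $u'$ units, and $W$ contains disjoint units $U_1,\dots,U_{2\ell}$. The set $D=B\setminus\bigl((A\setminus W)\cup\bigcup_iU_i\bigr)$ is balanced and has at most $3s/4$ units.

The proportion of the rows of $A$ that lie in $W$ is at most $(2\ell+3)/(u-1)\le20\ell/s$, and the same holds for the columns. Since $F$ has fewer than $2sb$ arcs, at most $80b\ell$ of them meet $W$. At most $b$ of them meet $v$.

Set the entries of all arcs meeting $W\cup\{v\}$ to zero. Each remaining arc of $F$ lies inside $A\setminus W$ or inside $D$. Put a standard component on each $U_i$. In each of $A\setminus W$ and $D$, the margins left unmet are balanced and belong to $O(b\ell)$ nodes, so we can meet them by adding a forest on those nodes. This gives a point of $\TP(B)$ with $O(b\ell)$ support arcs outside $F$. Corollary~\ref{cor:length} supplies the required walk.
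\end{proof}

\begin{lemma}\label{lem:standard}
Any two vertices with only standard components are at distance $O(b\ell^2)$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the two vertices. If $k\le\ell$, then Theorem~\ref{thm:hirsch} suffices, so assume $k>\ell$.

Form a bipartite multigraph between the components of $x$ and those of $y$ in which each row joins the two components that contain it. This multigraph is $a$-regular. By K\H{o}nig's edge-coloring theorem, we can label the rows with $1,\dots,a$ so that each component of $x$ and of $y$ has one row of each label. In the same way, label the columns with $1,\dots,b$. Let $x'$ and $y'$ have the same component node sets as $x$ and $y$, respectively, but with each component standard for the numbering given by the labels.

By Theorem~\ref{thm:hirsch}, each component of $x$ can be brought to its form in $x'$ in fewer than $a+b$ steps. Divide the components into at most $2(\ell+1)$ groups of size at most $\lfloor k/(\ell+1)\rfloor$. Apply Lemma~\ref{lem:binary} to one group at a time, using the components outside the group as the spare ones. This takes us from $x$ to $x'$ in $O(b\ell^2)$ steps, and likewise from $y$ to $y'$.

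Each of $x'$ and $y'$ is described by choosing, for every arc $(i,j)$ of the standard tree, a perfect matching between the rows labeled $i$ and the columns labeled $j$. Conversely, any choice of these $a+b-1$ matchings gives a vertex with $k$ standard components, each containing exactly one arc of each matching.

We replace the matchings of $x'$ by those of $y'$ one at a time. The old and new matchings for $(i,j)$ differ on disjoint alternating cycles. These cycles give steps in disjoint blocks, and the size of each step is the standard entry in position $(i,j)$. By Lemma~\ref{lem:two}, each replacement costs at most two steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
For the upper bound, by Lemma~\ref{lem:standard} it suffices to walk from any vertex to one with only standard components in $O(b\ell^2\log n)$ steps.

We maintain a partition of $V$ into standard components and \emph{working blocks}. Initially $V$ is the only working block. In each round, every working block with at least $100\ell$ units is treated by Lemma~\ref{lem:split}, and its two new blocks become working blocks. Every smaller working block is turned into standard components by Theorem~\ref{thm:hirsch}. In both cases the walk within the block has length $O(b\ell)$.

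The first round involves only one block, so it takes $O(b\ell)$ steps. Every later working block is created together with $\ell$ standard components of its own. Hence Lemma~\ref{lem:binary} performs each later round in $O(b\ell^2)$ steps. After $O(\log n)$ rounds no working block remains.

For the lower bound, let $x$ be a vertex with $k$ standard components. Obtain $y$ from $x$ by permuting the rows and the columns independently and uniformly at random. Each support has $k(a+b-1)$ arcs, and the expected number of common arcs is
\[
\frac{k^2(a+b-1)^2}{mn}=(a+b-1)\left(1-\Bigl(1-\frac1a\Bigr)\Bigl(1-\frac1b\Bigr)\right)\le\frac23(a+b-1).
\]
So for some choice of $y$, at least $k(a+b-1)/3$ arcs of $\supp(y)$ lie outside $\supp(x)$. Every vertex has at most $k$ components, and the union of two adjacent supports has only one cycle. Hence a step adds at most $k$ arcs to the support, and the diameter is at least $b/3$.

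By Theorem~\ref{thm:lower} with $M=k$, the diameter is also at least $\lfloor(b-1)/2\rfloor(\lfloor\log_bk\rfloor-4)$. Together these two bounds give $\Omega\bigl(b(1+\log_bk)\bigr)=\Omega(b\log n/\log b)$.
\end{proof}

\section{Concluding remark}\label{sec:conclusion}

The extra factor $K$ in Theorem~\ref{thm:upper} has a single source. To balance a set we move about $K$ nodes, and each of them carries entries summing to as much as $K$. For central polytopes we avoided this loss in two ways: we moved only nodes of small degree, and we used spare components to break every step into steps whose sizes are powers of two.

Neither device is directly available for arbitrary margins. All nodes of a given type may have large degree, and the margins in different blocks may have different greatest common divisors. Overcoming these two obstacles seems to be the natural route to Conjecture~\ref{conj}.

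\end{document}
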